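\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\begin{document}
\title{Generalized symmetries of a Schr\"odinger system and complete reduction of the related evolution systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}

We find all symmetries $(U_t-F)\cdot\partial_U$ of the two-component system $U_{xx}=aU$ whose determining equation is an evolution equation for $a$, and all determining equations that occur.
For the related evolution systems (\ref{sysP}) we give an ansatz that covers every solution and leads to a first-order system and one scalar equation.
In the Korteweg--de Vries (KdV) case this solves the periodic Cauchy problem for the systems of Tsyfra and Sitko and gives the exact lifespan of every smooth positive solution.
Without the source term, the problem is globally well posed in $H^s$ if and only if $s\ge1$.
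\newline

An evolution equation reduces to ordinary differential equations when it has a generalized conditional symmetry~\cite{FL,Zh}, or when it defines a generalized symmetry of an ordinary differential equation~\cite{KMO,Sv}. For one fixed ordinary differential equation such symmetries are described in~\cite{Sam,Ser}. Tsyfra~\cite{Ts} found an operator that is admitted by $u_{xx}=a(t,x)u$ precisely when $a$ solves the KdV equation. Tsyfra and Sitko~\cite{TS} found a two-component operator with this property, and obtained from each KdV solution a four-parameter family of solutions of a coupled system. Here we determine all such operators, of any order and for any determining equation (statement (A)). We then pass from the four-parameter families to all solutions (statement (B)) and solve the periodic Cauchy problem (statements (C) and (D)).

Two other lines of work are close to ours. When both components satisfy the same Schr\"odinger equation, one obtains the $SL(2)$-invariant curve flows of Pinkall~\cite{Pi,CIM}, whose Cauchy problem was solved by Terng and Wu~\cite{TW}. The sufficiency part of (A) is known from that theory. Our contribution to (A) is the necessity part, in which no invariance is assumed. Also, without the source term, the logarithmic derivatives of the two components satisfy a coupled system of modified KdV type. Tsuchida and Wolf~\cite{TsW} brought systems of this type to a triangular form containing the KdV equation, and we do not claim that special case of (B) as new.

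We start from the system
\begin{equation}\label{ode}
U_{xx}=a(t,x)U,\qquad U=(u,v)^T,
\end{equation}
in which $t$ is a parameter, and the generalized vector field
\[
Q=\bigl(U_t-F(t,x,U,U_x,\dots,\partial_x^nU)\bigr)\cdot\partial_U ,
\]
where $F$ is smooth and $n$ is arbitrary. Let $\bar F$ be the result of eliminating $U_{xx},U_{xxx},\dots$ from $F$ by means of (\ref{ode}). It is a function of $t,x,U,U_x$ and finitely many of the variables $a_k=\partial_x^ka$. On such functions the total derivative is
\[
D=\partial_x+U_x\cdot\partial_U+aU\cdot\partial_{U_x}+\sum_{k\ge0}a_{k+1}\partial_{a_k}.
\]
Since (\ref{ode}) implies $U_{txx}-aU_t=a_tU$, the invariance criterion is $a_tU=(D^2-a)\bar F$. We say that $Q$ has the \emph{determining equation} $a_t=K(t,x,a,a_x,\dots)$ if
\begin{equation}\label{det}
(D^2-a)\bar F=KU
\end{equation}
holds identically. In that case (\ref{ode}) admits $Q$ if and only if $a_t=K$. Conversely, if $Q$ is admitted for every solution of the KdV equation
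\begin{equation}\label{kdv}
a_t=6aa_x-a_{xxx},
\end{equation}
then (\ref{det}) holds with $K=6aa_x-a_{xxx}$, because a solution of (\ref{kdv}) can have any finite $x$-jet at a given point. Put
\[
W=W[U]=uv_x-vu_x,\qquad J_a=-\tfrac12D^3+2aD+a_x .
\]
We prove the following, locally near any point at which $W\ne0$.

\medskip
\textbf{(A)} \emph{The field $Q$ has the determining equation $a_t=K$ if and only if
\begin{equation}\label{class}
K=J_aP,\qquad \bar F=PU_x-\tfrac12(DP)U+M(t,W)U
\end{equation}
for some function $P=P[a]=P(t,x,a,a_x,\dots)$ and some $2\times2$ matrix function $M$. The function $P$ is uniquely determined by $K$. In particular, (\ref{ode}) admits $Q$ for all solutions of (\ref{kdv}) if and only if $\bar F=2aU_x-a_xU+M(t,W)U$.}
\medskip

Differentiating twice and using (\ref{ode}), we get for every function $P$
\begin{equation}\label{lenard}
(D^2-a)\bigl(PU_x-\tfrac12(DP)U\bigr)=(J_aP)\,U .
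\end{equation}
Together with $DW=0$ this shows that (\ref{class}) implies (\ref{det}).

For the converse we first solve $DI=0$. The coefficient of $a_{k+1}$ shows, by descending induction on $k$, that $I$ depends on no $a_k$. Splitting with respect to $a$, we see that $I$ is annihilated by $Y_1=\partial_x+U_x\cdot\partial_U$ and $Y_2=U\cdot\partial_{U_x}$. It is therefore annihilated by
\[
Y_3=[Y_2,Y_1]=U\cdot\partial_U-U_x\cdot\partial_{U_x},\qquad [Y_3,Y_1]=-2U_x\cdot\partial_U,
\]
and hence by $\partial_x$. The fields $Y_2$, $Y_3$, $U_x\cdot\partial_U$ span the tangent spaces of the level sets of $W$ in the space of $(U,U_x)$. Thus $I=I(t,W)$.

Variation of constants now shows that $\ker(D^2-a)$ consists of the linear combinations of $u,v$ with coefficients depending on $t,W$. The functions $u^2,uv,v^2$ are annihilated by $J_a$ and have the Wronskian $2W^3\neq0$. So $\mathcal V=\ker J_a$ consists of their linear combinations with coefficients of the same kind.

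Suppose that (\ref{det}) holds. Since $W\ne0$, we may write $\bar F=\tilde PU_x+RU$ with scalar functions $\tilde P,R$, which may depend on $U$ and $U_x$. Then
\[
(D^2-a)\bar F=(D^2\tilde P+2DR)U_x+(D^2R+2aD\tilde P+a_x\tilde P)U .
\]
Hence $DR=-\frac12D^2\tilde P$ and $K=J_a\tilde P$. To remove the dependence on $U,U_x$ we use the fields
\[
X_1=u\partial_v+u_x\partial_{v_x},\qquad X_2=v\partial_u+v_x\partial_{u_x},\qquad X_3=[X_1,X_2],
\]
which span $sl(2)$. They commute with $J_a$ and annihilate $W$ and $K$, so $X_j\tilde P\in\mathcal V$. The Casimir operator $\Omega=X_3^2+2(X_1X_2+X_2X_1)$ commutes with each $X_j$ and acts on $\mathcal V$ as multiplication by $8$. Put $P=\tilde P-\frac18\Omega\tilde P$. Since $\Omega\tilde P\in\mathcal V$, we have
\[
J_aP=K,\qquad X_jP=X_j\tilde P-\tfrac18\Omega X_j\tilde P=0 .
\]
The $X_j$ also span the tangent spaces of the level sets of $W$, so $P$ depends on $U,U_x$ only through $W$. Differentiating $J_aP=K$ with respect to $W$ gives $P_W\in\mathcal V$, and therefore $8P_W=\Omega P_W=0$. In the same way, an element of $\mathcal V$ that is independent of $U,U_x$ vanishes, so $P$ is unique. Finally, by (\ref{det}) and (\ref{lenard}), both components of $\bar F-PU_x+\frac12(DP)U$ lie in $\ker(D^2-a)$, which gives (\ref{class}). For the KdV equation $P=2a$. This proves (A).

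By the Lenard recursion, every equation of the KdV hierarchy occurs as a determining equation. No second-order equation occurs, since $J_aP$ has order at least three unless $P=P(t,x)$, and then it has order at most one. In the KdV case $\bar F$ contains $a_x$, so three is the least possible order of $F$.

Statement (A) determines $F$ up to terms that vanish on (\ref{ode}) for all $a$. We fix these terms as in~\cite{TS}. For $uv\neq0$ put
\[
w=w[U]=\frac12\Bigl(\frac{u_{xx}}u+\frac{v_{xx}}v\Bigr)
\]
and consider the systems
\begin{equation}\label{sysP}
U_t=P[w]\,U_x-\tfrac12(P[w])_x\,U+M(t,W)U .
\end{equation}
In the KdV case they read
\begin{equation}\label{sys}
U_t=2wU_x-w_xU+M(t,W)U .
\end{equation}
Written out,
\[
2wu_x-w_xu=\frac12\Bigl(3\frac{u_xu_{xx}}u-u_{xxx}+2\frac{u_xv_{xx}}v-\frac{uv_{xxx}}v+\frac{uv_xv_{xx}}{v^2}\Bigr),
\]
and symmetrically for $v$. Thus systems (4) and (5) of~\cite{TS} are the cases $M=0$ and
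\begin{equation}\label{lam}
M=\begin{pmatrix}\lambda_1&\lambda_2\\ \lambda_1&\lambda_2\end{pmatrix}
\end{equation}
of (\ref{sys}). We show next that a single ansatz describes all their solutions. Let $S(y)=y_{xxx}/y_x-\frac32(y_{xx}/y_x)^2$ be the Schwarzian derivative.

\medskip
\textbf{(B)} \emph{A smooth function $U$ with $uv\ne0$ solves (\ref{sysP}) if and only if locally
\begin{equation}\label{ans}
U=y_x^{-1/2}\,V(t,y),\qquad y=y(t,x),\quad y_x>0,
\end{equation}
where $V=(V_1,V_2)^T$ solves the first-order system
\begin{equation}\label{eqV}
V_t=M(t,W[V])\,V
\end{equation}
and $y$ solves the scalar equation
\begin{equation}\label{eqy}
y_t=P[w]\,y_x,\qquad w=y_x^2A(t,y)-\tfrac12S(y),\qquad A=w[V].
\end{equation}
The derivatives in $W[V]$ and $w[V]$ are taken with respect to $y$. The function $w$ in (\ref{eqy}) equals $w[U]$ and satisfies
\begin{equation}\label{forced}
w_t=J_wP[w]+y_x^2A_t(t,y).
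\end{equation}}

For every $y$ with $y_x>0$ and every scalar function $\chi(t,y)$ we have the classical formula
\begin{equation}\label{schw}
\bigl(y_x^{-1/2}\chi\bigr)_{xx}=y_x^{-1/2}\bigl(y_x^2\chi_{yy}-\tfrac12S(y)\chi\bigr).
\end{equation}
So (\ref{ans}) implies $w[U]=y_x^2A-\frac12S(y)$. It also implies $W[U]=W[V]$. If in addition $y_t=Py_x$, the chain rule gives
\begin{equation}\label{tr}
U_t-PU_x+\tfrac12P_xU=y_x^{-1/2}V_t .
\end{equation}
Thus (\ref{ans})--(\ref{eqy}) imply (\ref{sysP}). Conversely, let $U$ solve (\ref{sysP}). Solve the linear equation $y_t=P[w[U]]\,y_x$ with $y(t_0,x)=x$, and define $V$ by (\ref{ans}). Then (\ref{eqy}) holds, and (\ref{tr}) gives (\ref{eqV}).

To obtain (\ref{forced}), put $\alpha=u_{xx}/u$, so that $\alpha_tu=(\partial_x^2-\alpha)u_t$. Substituting $u_t$ from (\ref{tr}) and using (\ref{lenard}) and (\ref{schw}), we find
\[
\alpha_t=J_\alpha P+y_x^2\,\partial_t\bigl(V_{1,yy}/V_1\bigr),
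\]
where $\partial_t$ on the right is taken at fixed $y$. We average this with the same equation for $v$. As $J_\alpha P$ is affine in $\alpha$, the result is (\ref{forced}). This proves (B).

From now on $P=2w$. The reduction of~\cite{TS} is the case $V=C_1(t)+C_2(t)y$. Then $A=0$, the function $w$ solves (\ref{kdv}), $U_{xx}=wU$, and (\ref{eqV}) becomes the four ordinary differential equations $C_j'=M(t,\det(C_1,C_2))C_j$.

Other choices of $V$ give solutions outside these families. For $A=0$, equation (\ref{eqy}) is the Schwarzian KdV equation~\cite{We}. It has the solution $y=x^3+12t$, with $w=2/x^2$, which is the potential used in~\cite{TS}. For $M=0$ we may take any $V=V(y)$ with $V_1''/V_1+V_2''/V_2=0$, so that $V_1$ is arbitrary. One such solution is
\[
u=\frac{e^{x^3+12t}}x,\qquad v=\frac{\cos(x^3+12t)}x .
\]

We turn to the Cauchy problem on the circle $\mathbb R/\mathbb Z$. Integrals without limits are taken over a period, and $\partial^{-1}$ denotes the primitive with zero mean. We call $U$ positive if both components are positive. If a positive periodic $U$ satisfies (\ref{ode}), then $(v/u)_x=W/u^2$ with $W$ independent of $x$, so $W=0$. The reduction of~\cite{TS} therefore applies only to data with proportional components. We prove that (\ref{ans}) applies to all positive data, and that the third-order terms have no effect on the lifespan.

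\medskip
\textbf{(C)} \emph{Let $M$ be smooth, let $U_0$ be smooth, periodic and positive, and let $0<T\le\infty$. Formulas (\ref{ans}) and (\ref{eqy}) with $y(0,x)=x$ give a one-to-one correspondence between the smooth positive periodic solutions of (\ref{sys}) and those of (\ref{eqV}) on $[0,T)$ with initial value $U_0$.}

\emph{In particular, let $M=M(t)$, and let $\Phi'=M\Phi$, $\Phi(0)=I$. Then (\ref{sys}) has a unique maximal smooth positive periodic solution with initial value $U_0$, and its lifespan is
\begin{equation}\label{life}
T_*=\sup\{T:\ \Phi(t)U_0(x)\text{ is positive for all }x\text{ and all }0\le t<T\}.
\end{equation}
If $T_*<\infty$ and a component of $\Phi(T_*)U_0$ has a zero without vanishing identically, then $\int w\,dx\to\infty$ as $t\to T_*$.}
\medskip

Given $U$, the linear equation $y_t=2wy_x$ with $y(0,x)=x$ has a unique solution on $[0,T)$. By the method of characteristics, $y_x>0$ and $y-x$ is periodic. By (B), formula (\ref{ans}) then defines a positive periodic solution $V$ of (\ref{eqV}). It remains to show that for a given $V$ the nonlinear equation (\ref{eqy}) has exactly one such solution $y$, and that it exists on all of $[0,T)$. Fix $T'<T$. The constants below may depend on $V$ and $T'$.

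We begin with local solvability. Put
\[
\rho=y_x,\qquad m=-\frac{\rho_x}{2\rho},\qquad c=\int(y-x)\,dx .
\]
Then $\int m=0$ and $w=m_x+m^2+\rho^2A$. The function $y$ is recovered from $(m,c)$ by
\[
\rho=e^{-2\partial^{-1}m}\Big/\int e^{-2\partial^{-1}m},\qquad y=x+c+\partial^{-1}(\rho-1).
\]
The equation $y_t=2w\rho$ implies
\begin{equation}\label{mc}
m_t=(2wm-w_x)_x,\qquad c'=2\int w\rho .
\end{equation}
Conversely, the first equation of (\ref{mc}) gives $\rho_t=(2w\rho)_x+r(t)\rho$ for some $r(t)$, and $\int\rho=1$ forces $r=0$. So $y_t-2w\rho$ is independent of $x$, and it vanishes by the second equation. Explicitly, (\ref{mc}) is
\begin{gather*}
m_t+m_{xxx}=b\,m_x+N,\qquad c'=\int(6m^2\rho+2\rho^3A),\\
b=6(m^2+\rho^2A),\qquad N=-24m^2\rho^2A+12m\rho^3A_y-\rho^4A_{yy},
\end{gather*}
with $m(0)=0$ and $c(0)=0$.

Neither $b$ nor $N$ contains derivatives of $m$. Since $\rho_x=-2m\rho$, $y_x=\rho$, and $A$ is smooth and periodic in $y$, Moser's inequalities give
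\[
\|b_x\|_{L^\infty}\le C,\qquad \|b\|_{H^k}+\|N\|_{H^k}\le C_k(1+\|m\|_{H^k}),\qquad k\ge2 .
\]
These constants depend on $(m,c)$ only through a bound for $\|m\|_{H^2}$. The operator $\partial_x^3$ is skew-symmetric, so integration by parts and the commutator estimate yield
\[
\frac d{dt}\|m\|_{H^k}^2\le C_k\bigl(1+\|m\|_{H^k}^2\bigr),\qquad |c'|\le C .
\]
For two solutions bounded in $H^2$, the quantity $\Delta=\|m-\tilde m\|_{L^2}^2+|c-\tilde c|^2$ controls $\|b-\tilde b\|^2_{L^2}$, $\|N-\tilde N\|^2_{L^2}$ and $|c'-\tilde c'|^2$. Hence $\Delta'\le C\Delta$, which gives uniqueness. The Fourier--Galerkin approximations satisfy the same $H^k$ estimates, so a subsequence converges to a smooth solution on an interval depending only on the $H^2$ norm of the data. The solution can thus be continued as long as $\|m\|_{H^2}$ remains bounded.

We now bound this norm for $t\le T'$. Define $U$ by (\ref{ans}). By (\ref{forced}),
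\begin{equation}\label{fk}
w_t=6ww_x-w_{xxx}+g,\qquad g=\rho^2A_t(t,y).
\end{equation}
Since $U$ is positive and periodic,
\[
E:=\int w=\frac12\int\Bigl(\frac{u_x^2}{u^2}+\frac{v_x^2}{v^2}\Bigr)\ge0 .
\]
Let $\eta=1/u=\rho^{1/2}/V_1$. Then $C^{-1}\rho\le\eta^2\le C\rho$, so $\int\rho=1$ gives $\|\eta\|_{L^2}\le C$. Moreover,
\[
\max\eta\le\|\eta\|_{L^1}+\|\eta_x\|_{L^1}\le\|\eta\|_{L^2}\bigl(1+\|u_x/u\|_{L^2}\bigr).
\]
Therefore $\max\rho\le C(1+E)$, and
\[
E'=\int g\le C\max\rho\int\rho\le C(1+E).
\]
By Gronwall's inequality, $E$ and $\max\rho$ are bounded. Then $m=u_x/u-\rho V_{1,y}/V_1$ is bounded in $L^2$. Since $\rho_x=-2m\rho$, both $g$ and $\rho^2A$ are bounded in $H^1$.

Next, (\ref{fk}) gives
\[
\frac d{dt}\int w^2=2\int wg,\qquad \frac d{dt}\int\bigl(\tfrac12w_x^2+w^3\bigr)=\int(w_xg_x+3w^2g).
\]
The first identity bounds $\|w\|_{L^2}$. After that, $|\int w^3|$ and the right side of the second identity are at most $C(1+\|w_x\|_{L^2})$, so $w$ is bounded in $H^1$. Hence so is $m_x+m^2=w-\rho^2A$. The equality
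\[
\|m_x+m^2\|_{L^2}^2=\|m_x\|_{L^2}^2+\|m\|_{L^4}^4
\]
bounds $m$, and so $m^2$, in $H^1$. It follows that $m_x$ is bounded in $H^1$. As $T'<T$ was arbitrary, the correspondence is established.

For $M=M(t)$ the only solution of (\ref{eqV}) is $V=\Phi(t)U_0(y)$, which gives (\ref{life}). Finally, suppose that, say, $V_1(T_*,y_0)=0<V_1(T_*,y_1)$. Then $V_2(T_*,y_0)>0$, because $\Phi(T_*)$ is invertible. As $t\to T_*$, the function $\ln(V_1/V_2)$ tends to $-\infty$ at $y_0$ and is bounded below at $y_1$. Its oscillation equals that of $\ln(u/v)$, which is at most $2E^{1/2}$. Hence $E\to\infty$. This proves (C).

For the matrix (\ref{lam}) we have $M^2=(\lambda_1+\lambda_2)M$, and so
\[
\Phi(t)U_0=\begin{pmatrix}u_0+\tau(t)\ell\\ v_0+\tau(t)\ell\end{pmatrix},\qquad \ell=\lambda_1u_0+\lambda_2v_0,\qquad\tau(t)=\int_0^te^{(\lambda_1+\lambda_2)t'}dt' .
\]
The lifespan for system (5) of~\cite{TS} is therefore the root of
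\begin{equation}\label{root}
\tau(T_*)=\inf_{\{x:\ \ell(x)<0\}}\frac{\min(u_0(x),v_0(x))}{|\ell(x)|},
\end{equation}
and $T_*=\infty$ when there is no finite root. For example, if $\lambda_1+\lambda_2\ge0$, the solution exists for all $t\ge0$ if and only if $\lambda_1u_0+\lambda_2v_0\ge0$ everywhere.

Now let $M=0$. By (C) and the symmetry $(t,x)\mapsto(-t,-x)$, every smooth positive periodic $U_0$ gives a solution for all real $t$, namely
\begin{equation}\label{flow}
U=y_x^{-1/2}U_0(y),\qquad y_t=2wy_x,\quad y(0,x)=x,
\end{equation}
where $w$ solves (\ref{kdv}) with initial value $w_0=w[U_0]$. We find exactly how much regularity this flow requires. For $s\ge1$ let $H^s_+$ be the set of positive pairs in $H^s$.

\medskip
\textbf{(D)} \emph{Let $M=0$. For every $s\ge1$ and $T>0$, the map $U_0\mapsto U$ extends uniquely to a continuous map $H^s_+\to C([-T,T];H^s_+)$, and every orbit $\{U(t):t\in\mathbb R\}$ is relatively compact in $H^s_+$.}

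\emph{For $s<1$ the map is discontinuous at every nonconstant smooth positive $U_0$. More precisely, there are smooth positive $U_0^n$ converging to $U_0$ uniformly and in every $H^s$ with $s<1$, such that for all small $t\neq0$ the functions $U^n(t)$ converge uniformly to a limit different from $U(t)$.}
\medskip

We use two known results. First, for every $r\ge-1$ the solution map of the periodic KdV equation extends continuously to a map $H^r\to C([-T,T];H^r)$~\cite{KT}. Its orbits are relatively compact in $H^r$: after a Galilean transformation to zero mean, they lie on compact tori in the Birkhoff coordinates of~\cite[Theorem 1.1]{KM}. Second, for an integer $n\ge2$, the orientation-preserving circle diffeomorphisms of class $H^n$ form a topological group that acts continuously on $H^n$ by composition~\cite{IKT}. The composition operators are locally uniformly bounded on $L^2$ and $H^n$. By interpolation and density, the action is continuous on $H^s$ for $0\le s\le n$.

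Let $s\ge1$, and consider the Miura map $\mu(p)=p'+p^2$ on the set $\{p\in H^{s-1}:\int p\ge0\}$. We claim that it is a homeomorphism onto a closed subset $Y$ of $H^{s-2}$. This is a form of the fold structure found in~\cite{KT0}, and we include a short proof. Squaring is continuous as a map
\begin{equation}\label{sq}
L^2\to H^{-3/4},\qquad H^{1/4}\to L^2,\qquad H^r\to H^r\quad(r\ge1).
\end{equation}
So $\mu$ is continuous, and so is the map $U\mapsto w[U]=\frac12(\mu(u'/u)+\mu(v'/v))$ from $H_+^s$ to $H^{s-2}$.

If $\mu(p_1)=\mu(p_2)$, then $\delta=p_1-p_2$ solves $\delta'=-(p_1+p_2)\delta$. If $\delta\not\equiv0$, then $\delta$ has constant sign, while periodicity forces $\int p_1=\int p_2=0$. This is impossible, so $\mu$ is injective. If $\mu(p_n)$ converges in $H^{s-2}$, then $\int p_n^2=\int\mu(p_n)$ is bounded. Hence $p_n^2$ is relatively compact in $H^{-1}$, and the equation $p_n'=\mu(p_n)-p_n^2$ shows that a subsequence of $p_n$ converges in $L^2$. The same equation and (\ref{sq}) improve this successively to convergence in $H^{\min(s-1,r)}$ for $r=\frac14,1,2,\dots$. Thus $\mu$ is proper, and the claim follows.

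If $U$ is smooth and positive, then $w=w[U]$ belongs to $Y$. Indeed, $\bar p=\frac12(u'/u+v'/v)$ satisfies $\bar p'\le w-\bar p^2$, and a large constant $L$ satisfies $L\ge\bar p$ and $w-L^2\le0$. So the period map of the equation $p'=w-p^2$ sends $[\bar p(0),L]$ into itself. A fixed point gives a periodic solution $p\ge\bar p$, and $\int p\ge\int\bar p=0$.

For a smooth solution (\ref{flow}) put $p(t)=\mu^{-1}(w(t))$, $p_0=p(0)$ and $\psi_0=\exp\int_0^xp_0$. By (\ref{eqy}) and (\ref{schw}), the positive function $\psi=y_x^{-1/2}\psi_0(y)$ solves $\psi_{xx}=w\psi$. Its logarithmic derivative is periodic and has the same mean as $p_0$, so $\psi_x/\psi=p(t)$. Define
\begin{gather*}
\gamma[p](x)=\int_0^1\exp\Bigl(-2\int_x^{x+z}p\Bigr)dz,\\
\sigma[p]=\frac{1/\gamma[p]}{\int1/\gamma[p]},\qquad \xi[p]=x+\partial^{-1}(\sigma[p]-1).
\end{gather*}
When $\int p>0$, the function $\gamma[p]$ is a multiple of the diagonal Green's function of $-\partial_x^2+w$. Its reciprocal is the conserved density used in~\cite{KV}. The normalization chosen here remains regular at $\int p=0$.

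We have $\gamma[p(t)]=\psi^2\int_x^{x+1}\psi^{-2}$. Changing the variable of integration to $y$ gives $\gamma[p(t)]=\gamma[p_0](y)/y_x$. Consequently,
\[
\sigma[p(t)]=\sigma[p_0](y)\,y_x,\qquad \xi[p_0](y)=\xi[p(t)]+\beta(t)
\]
for some function $\beta$ with $\beta(0)=0$. The function $Z=\xi[p_0](y)$ satisfies $Z_t=2wZ_x$. Integrating this over a period gives $\beta'=2\int w\,\sigma[p(t)]$. Therefore (\ref{flow}) becomes
\begin{equation}\label{formula}
\begin{gathered}
U(t)=\sigma[p(t)]^{-1/2}\,G\bigl(\xi[p(t)]+\beta(t)\bigr),\\
G=\bigl(\sigma[p_0]^{1/2}U_0\bigr)\circ\xi[p_0]^{-1},\qquad
\beta(t)=2\int_0^t\bigl\langle w(t'),\sigma[p(t')]\bigr\rangle\,dt',
\end{gathered}
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the pairing of $H^{-1}$ with $H^1$.

Every operation in (\ref{formula}) is defined and continuous for $U_0\in H^s_+$. The curve $w(t)$ in $H^{s-2}$ depends continuously on $U_0$. It lies in $Y$, because smooth data are dense and $Y$ is closed. The map $p\mapsto\sigma[p]$ is continuous from $H^{s-1}$ to the positive functions in $H^s$, because $H^s$ is a Banach algebra. Finally, $\xi[p]$ is a diffeomorphism of class $H^{s+1}$, so the result on composition applies with $n=\lfloor s\rfloor+1$. This gives the continuous extension, which is unique by density. For fixed $U_0$, the value $U(t)$ is a continuous function of $w(t)\in Y$ and of $\beta(t)$ modulo $1$. Hence the orbit is relatively compact.

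For the second part of (D) we use a shift of the mean of $w$ caused by fast oscillations, a mechanism familiar from~\cite{Mo}. Write $U_0=(he^q,he^{-q})^T$ with $h>0$, so that $w_0=h''/h+(q')^2$. Let
\[
q_n=q+\frac{\sin2\pi nx}{2\pi n}.
\]
Then $(q_n')^2\to(q')^2+\frac12$ weakly-$*$ in $L^\infty$. Let $-\kappa_n$ be the lowest periodic eigenvalue of $-\partial_x^2+w_0-(q_n')^2$. Let $h_n>0$ be the corresponding eigenfunction with $\|h_n\|_{L^2}=\|h\|_{L^2}$.

The potentials are uniformly bounded, so $\kappa_n$ is bounded and $h_n$ is bounded in $H^2$. Any limit point $(\kappa,\tilde h)$ in $\mathbb R\times C^1$ has $\tilde h\ge0$ and $\|\tilde h\|_{L^2}=\|h\|_{L^2}$, and satisfies
\[
\tilde h''=\bigl(h''/h+\kappa-\tfrac12\bigr)\tilde h .
\]
Multiplying by $h$ and integrating gives $\kappa=\frac12$. Then $\tilde h=h$, since the lowest eigenvalue is simple. Thus $\kappa_n\to\frac12$, and $U_0^n=(h_ne^{q_n},h_ne^{-q_n})^T$ converges to $U_0$ uniformly. This sequence is bounded in $H^1$, so it also converges in $H^s$ for every $s<1$.

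By construction $w[U_0^n]=w_0+\kappa_n$. By Galilean invariance, the corresponding KdV solution is $w(t,x+6\kappa_nt)+\kappa_n$. It converges smoothly, on bounded time intervals, to $\tilde w=w(t,x+3t)+\frac12$. By (\ref{flow}), $U^n(t)$ converges uniformly to the smooth solution of the linear problem
\[
\tilde U_t=2\tilde w\tilde U_x-\tilde w_x\tilde U,\qquad\tilde U(0)=U_0 .
\]
At $t=0$ we have $\partial_t(\tilde U-U)=U_0'\not\equiv0$. Hence $\tilde U(t)\ne U(t)$ for all small $t\ne0$. This proves (D).

In summary, the determining equations for system (\ref{ode}) are exactly the equations $a_t=J_aP$, and (\ref{class}) lists all the corresponding operators. The ansatz (\ref{ans}) reduces the systems (\ref{sysP}) without losing any solution. In the KdV case it gives the lifespan (\ref{life}) of every smooth positive periodic solution with a linear source, which takes the form (\ref{root}) for the modified system of~\cite{TS}. Without the source, $H^1$ is the sharp Sobolev space for well-posedness. We have not determined the corresponding threshold for $M\ne0$.

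\begin{thebibliography}{88}

\bibitem{CIM} A. Calini, T. Ivey, G. Mar\'{\i} Beffa, \textit{Remarks on KdV-type flows on star-shaped curves}, Physica D \textbf{238} (2009), 788--797.

\bibitem{FL} A. S. Fokas, Q. M. Liu, \textit{Nonlinear interaction of traveling waves of nonintegrable equations}, Phys. Rev. Lett. \textbf{72} (1994), 3293--3296.

\bibitem{IKT} H. Inci, T. Kappeler, P. Topalov, \textit{On the regularity of the composition of diffeomorphisms}, Mem. Amer. Math. Soc. \textbf{226} (2013), no. 1062.

\bibitem{KMO} N. Kamran, R. Milson, P. J. Olver, \textit{Invariant modules and the reduction of nonlinear partial differential equations to dynamical systems}, Adv. Math. \textbf{156} (2000), 286--319.

\bibitem{KM} T. Kappeler, J.-C. Molnar, \textit{On the extension of the frequency maps of the KdV and the KdV2 equations}, arXiv:1605.06690.

\bibitem{KT0} T. Kappeler, P. Topalov, \textit{Global fold structure of the Miura map on $L^2(\mathbb T)$}, Int. Math. Res. Not. (2004), no. 39, 2039--2068.

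\bibitem{KT} T. Kappeler, P. Topalov, \textit{Global wellposedness of KdV in $H^{-1}(\mathbb T,\mathbb R)$}, Duke Math. J. \textbf{135} (2006), 327--360.

\bibitem{KV} R. Killip, M. Vi\c{s}an, \textit{KdV is well-posed in $H^{-1}$}, Ann. of Math. \textbf{190} (2019), 249--305.

\bibitem{Mo} L. Molinet, \textit{Sharp ill-posedness results for the KdV and mKdV equations on the torus}, Adv. Math. \textbf{230} (2012), 1895--1930.

\bibitem{Pi} U. Pinkall, \textit{Hamiltonian flows on the space of star-shaped curves}, Results Math. \textbf{27} (1995), 328--332.

\bibitem{Sam} A. Samokhin, \textit{Full symmetry algebra for ODEs and control systems}, Acta Appl. Math. \textbf{72} (2002), 87--99.

\bibitem{Ser} A. Sergyeyev, \textit{Constructing conditionally integrable evolution systems in (1+1) dimensions: a generalization of invariant modules approach}, J. Phys. A \textbf{35} (2002), 7653--7660.

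\bibitem{Sv} S. R. Svirshchevskii, \textit{Lie--B\"acklund symmetries of linear ODEs and generalized separation of variables in nonlinear equations}, Phys. Lett. A \textbf{199} (1995), 344--348.

\bibitem{TW} C.-L. Terng, Z. Wu, \textit{Central affine curve flow on the plane}, arXiv:1405.4046.

\bibitem{TsW} T. Tsuchida, T. Wolf, \textit{Classification of polynomial integrable systems of mixed scalar and vector evolution equations. I}, J. Phys. A \textbf{38} (2005), 7691--7733.

\bibitem{Ts} I. M. Tsyfra, \textit{On the symmetry approach to reduction of partial differential equations}, arXiv:math-ph/0401057.

\bibitem{TS} I. M. Tsyfra, P. Sitko, \textit{Reducing of system of partial differential equations and generalized symmetry of ordinary differential equations}, arXiv:2503.21675.

\bibitem{We} J. Weiss, \textit{The Painlev\'e property for partial differential equations. II: B\"acklund transformation, Lax pairs, and the Schwarzian derivative}, J. Math. Phys. \textbf{24} (1983), 1405--1413.

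\bibitem{Zh} R. Z. Zhdanov, \textit{Conditional Lie--B\"acklund symmetry and reduction of evolution equations}, J. Phys. A \textbf{28} (1995), 3841--3850.

\end{thebibliography}
\end{document}
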